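# Dynamical coherence on the 3-torus from the order of transversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of Potrie's two theorems on dynamical coherence in $\mathbb T^3$. Paths positively transverse to the center-stable bundle define a partial order on $\mathbb R^3$. Unless there is a periodic compact surface tangent to that bundle, the Perron–Frobenius theorem yields a strictly increasing function for this order. Its level sets form the center-stable foliation.

## 1. Introduction

A $C^1$ diffeomorphism $f$ of $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ is *partially hyperbolic* if it preserves a continuous splitting $E^{cs}\oplus E^u$, with $\dim E^u=1$, such that for some $n\ge1$
$$\|Df^nv^u\|>2\max\{1,\|Df^nv\|\}$$
for all unit vectors $v\in E^{cs}$, $v^u\in E^u$ based at the same point. It is *strongly* partially hyperbolic if moreover $E^{cs}=E^s\oplus E^c$ is a dominated splitting into line fields with $E^s$ uniformly contracted.

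Foliations are $C^0$, with $C^1$ leaves tangent to a continuous distribution. The bundles $E^u$ and $E^s$ are uniquely integrable and have no closed leaves [10]. We call $f$ *almost dynamically coherent* if some two-dimensional foliation is transverse to $E^u$. We write $f_*\in GL(3,\mathbb Z)$ for the linear part of $f$.

The following are the main results of Potrie's thesis [12], published as Theorems A and B of [13].

**Theorem A.** *Let $f$ be partially hyperbolic and almost dynamically coherent, with $f_*$ hyperbolic. Then:*

1. *There is a unique $f$-invariant foliation tangent to $E^{cs}$, and the same holds for all $C^1$-nearby diffeomorphisms.*
2. *In $\mathbb R^3$, each leaf of this foliation meets each unstable leaf exactly once (global product structure).*
3. *If $f_*$ has two eigenvalues of modulus greater than one, they are real and distinct.*

**Theorem B.** *Let $f$ be strongly partially hyperbolic. Then there is a unique $f$-invariant foliation tangent to $E^s\oplus E^c$, or there is an embedded, periodic, normally repelling 2-torus tangent to $E^s\oplus E^c$.*

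### Previous proofs

Brin, Burago and Ivanov [2] proved coherence on $\mathbb T^3$ under absolute domination. Rodriguez Hertz, Rodriguez Hertz and Ures [14] showed that it can fail under pointwise domination. Potrie's proofs use:

- a classification of Reebless foliations of $\mathbb T^3$ up to bounded distance;
- two global product structure theorems, one for foliations without holonomy and one quantitative;
- for Theorem A, an analysis of the limits of backward iterates of a foliation;
- for Theorem B, the invariant branching foliations of [3], their approximation by foliations, and a case analysis of torus leaves.

Potrie also gives a shorter argument when both theorems apply. That argument and the later treatments [7, 8] still rest on the classification and on branching foliations. I know of no proof by another route.

### What is new

The contribution is a single proof of both theorems, in full, that uses none of the four items above. Besides textbook results, it uses two facts that are also the starting point of [12, 13].

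**Fact 1** (Novikov; Brin–Burago–Ivanov). *If a two-dimensional foliation of a finite cover of $\mathbb T^3$ is transverse to $E^u$, then the leaves of its lift to $\mathbb R^3$ are properly embedded.*

Indeed, a Reeb component would force a closed unstable leaf. Novikov's theorem therefore excludes contractible closed transversals, so a lifted leaf meets a foliation box in at most one plaque. See [3, Lemmas 2.2, 2.3], [2, Lemma 3.2] and [4, Chapter 9].

**Fact 2** (Burago–Ivanov [3, Key Lemma, §2]). *If $f$ is strongly partially hyperbolic, some finite cover of $\mathbb T^3$ has a two-dimensional foliation transverse to $E^u$.*

Fact 2 is needed only for Theorem B. Its proof in [3] uses branching surfaces, but we need only the statement, which asserts neither invariance nor tangency to $E^{cs}$. Both facts hold for the incoherent examples of [14].

Several ideas below are borrowed, though the statements we need are proved here. The comparison of length with volume is from [1]. The function $h$ is a coordinate of Franks's semiconjugacy [5]. Cones of homology classes of transversals appear in Sullivan's work [15]. Boundaries of sets reachable by transversals go back to Novikov and Goodman; see [11, Appendix B] for continuous plane fields. Disjointness of center-stable tori, which we use only for embeddedness, is a theorem of Hammerlindl [6].

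## 2. The order

Let $f$ be partially hyperbolic, and assume throughout that **some finite cover of $\mathbb T^3$ has a two-dimensional foliation transverse to $E^u$.**

We work in $\mathbb R^3$ and write $E=E^{cs}$. Let $X$ be a continuous unit vector field spanning $E^u$, with flow $\varphi_t$. Choose a lift $\tilde f$ and put
$$g=\tilde f^{\,2},\qquad A=f_*^2 .$$
Then $g$ preserves the direction of $X$, the map $g-A$ is bounded, and $g(x+k)=g(x)+Ak$ for $k\in\mathbb Z^3$. The integer translations that preserve $X$ form a subgroup $\Lambda$ of index at most two, and $A\Lambda=\Lambda$. Unstable arcs are compact, nontrivial and oriented by $X$.

A piecewise $C^1$ path is *positive* if all its one-sided velocities lie in $E+(0,\infty)X$. Write
$$x\prec y\quad\text{if there is a positive path from $x$ to $y$.}$$
This relation is transitive and invariant under $\Lambda$ and $g^{\pm1}$. It is also open, since a positive path $\gamma:[0,1]\to\mathbb R^3$ stays positive when we add $(1-t)a+tb$ with $a,b$ small.

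A connected, properly embedded surface $P\subset\mathbb R^3$ transverse to $X$ has two complementary components, its *sides*. The field $X$ points everywhere into the same one, the *upper* side. A path that can meet $P$ only by crossing it upwards meets it at most once. In particular, if $P$ is tangent to $E$, a positive path with both ends in one side stays in that side.

**Lemma 1.** *There is no point with $x\prec x$.*

*Proof.* Lift the transverse foliation to a foliation $\mathcal F$ of $\mathbb R^3$. By domination, the tangent planes of $g^{-n}\mathcal F$ converge uniformly to $E$. For large $n$, a given positive path therefore crosses the leaves of $g^{-n}\mathcal F$ upwards. They are properly embedded by Fact 1, so the path cannot return to its initial leaf. ∎

A *future set* is an open set $U$ such that $x\in U$ and $x\prec y$ imply $y\in U$. *Past sets* are defined symmetrically.

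**Lemma 2.** *The boundary of a future or past set is a properly embedded $C^1$ surface tangent to $E$, possibly empty or disconnected.*

*Proof.* By symmetry, let $U$ be a future set. By openness, $x\in\overline U$ and $x\prec y$ imply $y\in U$. In particular, no two points of $\partial U$ are related by $\prec$.

At $p\in\partial U$, take affine coordinates with $E(p)$ horizontal and $X(p)$ pointing vertically up. Take a small box centered at $p$ in which upward vertical segments are positive. The center of its top face lies in $U$, and the center of its bottom face lies outside $\overline U$. After narrowing the box, this holds for the whole faces. Each vertical segment then meets $\partial U$ exactly once. So $\partial U$ is the graph of a function in the box, and the function is continuous because its graph is closed.

A straight segment joining two points of $\partial U$ is not positive in either direction. Hence it is tangent to $E$ somewhere. Consequently, as $q'\to q$ in $\partial U$, the angle between $q'-q$ and $E(q)$ tends to zero. The graph is therefore differentiable with tangent plane $E(q)$ at each point $q$. It is $C^1$ because $E$ is continuous. ∎

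**Lemma 3.** *There is a $\Lambda$-invariant set $Z$, with $Z/\Lambda$ finite, such that every unstable arc from $x$ to $y$ of length at least $m\in\mathbb N$ has a* chain
$$x\prec z_1\prec\dots\prec z_m\prec y$$
*of distinct points of $Z$ within distance one of the arc. Moreover, for every unstable arc $J$, the diameter of $g^nJ$ grows exponentially.*

*Proof.* Given $x_0$, the point $z=\varphi_{1/2}x_0$ satisfies $x\prec z\prec\varphi_1x$ and $|z-x|<1$ for all $x$ near $x_0$. Cover a compact fundamental domain of $\Lambda$ by finitely many such neighborhoods, and let $Z$ consist of the $\Lambda$-translates of the corresponding points $z$. Consecutive unit subarcs then give a chain, whose points are distinct by Lemma 1.

Counting points of $Z$ in a ball gives $\operatorname{length}J\le C(1+\operatorname{diam}J)^3$ for all unstable arcs. The length of $g^nJ$ grows exponentially, hence so does its diameter. ∎

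Since $\operatorname{diam}g^nJ=O(\sum_{i=0}^n\|A^i\|)$, the matrix $f_*$ has an eigenvalue of modulus greater than one. As $\det f_*=\pm1$, there are two cases.

- **Hyperbolic case.** No positive power of $A$ has eigenvalue $\pm1$, so each has irreducible characteristic polynomial. None preserves a subgroup of $\mathbb Z^3$ of rank one or two.
- **Non-hyperbolic case.** The eigenvalues of $f_*$ have three different moduli, so they are real. Those of $A$ are $\lambda_0>1>\lambda_0^{-1}$.

In both cases the eigenvalues of $A$ are simple.

A *wall* is a connected, properly embedded $C^1$ surface $P\subset\mathbb R^3$ tangent to $E$ such that:

- $P/\Gamma_P$ is compact, where $\Gamma_P=\{k\in\Lambda:P+k=P\}$;
- $g^pP=P+k$ for some $p\ge1$ and $k\in\Lambda$.

For a subgroup $\Gamma\subset\Lambda$, consider the future and past sets
$$U^+_\Gamma(o)=\bigcup_{\gamma\in\Gamma}\{x:o+\gamma\prec x\},\qquad U^-_\Gamma(o)=\bigcup_{\gamma\in\Gamma}\{x:x\prec o+\gamma\}.$$

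**Lemma 4.** *Suppose that $A\Gamma=\Gamma$ and that $o\prec o+\gamma$ for some $\gamma\in\Gamma$. Let $U$ be $U^+_\Gamma(o)$ or $U^-_\Gamma(o)$. If $\partial U/\Gamma$ is nonempty and compact, then there is a wall.*

*Proof.* By openness, $\varphi_\varepsilon o\prec o+\gamma$ for some $\varepsilon>0$. For large $n$, Lemma 3 gives $z_n\in Z$ with
$$g^no\prec z_n\prec g^n\varphi_\varepsilon o\prec g^no+A^n\gamma .$$
Hence $g^nU=U^\pm_\Gamma(g^no)=U^\pm_\Gamma(z_n)$. Two of the $z_n$ are congruent modulo $\Lambda$, so $g^pU=U+k$ for some $p\ge1$ and $k\in\Lambda$. The map $g^p-k$ permutes the finitely many components of the compact surface $\partial U/\Gamma$. Every component of $\partial U$ is therefore a wall. ∎

## 3. Without walls there is a foliation

**Proposition 5.** *Suppose there is no wall. Then there is a unique $f$-invariant foliation tangent to $E$, and it has global product structure with the unstable foliation. Moreover, $f_*$ has a real eigenvalue of modulus greater than one.*

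*Proof.* **Step 1. The semigroup of closed transversals.** A long chain contains two points congruent modulo $\Lambda$, so $z\prec z+\gamma$ for some $z$ and some $\gamma\in\Lambda$. By Lemma 4, both sets $U^\pm_\Lambda(z)$ have empty boundary, so both equal $\mathbb R^3$. Thus every point precedes some $\Lambda$-translate of every other point.

Fix any point $o$. By openness and compactness of $\mathbb R^3/\Lambda$, there is a constant $C$ such that every $x$ admits $k,k'\in\Lambda$ with
$$o+k\prec x\prec o+k',\qquad |k-x|\le C,\quad |k'-x|\le C. \tag{1}$$
The set
$$S=S(o)=\{k\in\Lambda:o\prec o+k\}$$
is closed under addition and does not contain $0$.

It also generates $\Lambda$ as a group. Indeed, for given $x$, all $k\in\Lambda$ with $o+k\prec x$ lie in one coset of $\langle S\rangle$, because $k'-k\in S$ for $k'$ as in (1). This coset is locally constant in $x$, hence constant. Replacing $x$ by $x+j$, with $j\in\Lambda$, shifts it by $j$. So $j\in\langle S\rangle$.

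**Step 2. An almost increasing eigenform.** Let $K$ be the set of linear forms $\ell$ for which there is a constant $b$ with
$$x\prec y\ \Longrightarrow\ \ell(x)\le\ell(y)+b. \tag{2}$$
Since $g$ preserves $\prec$ and $g-A$ is bounded, $\ell\in K$ implies $\ell\circ A\in K$.

We claim that $K=\{\ell:\ell\ge0\text{ on }S\}$. One inclusion follows by applying (2) to $o\prec o+nk$, with $k\in S$ and $n\to\infty$. Conversely, if $x\prec y$, then (1) gives $o+k\prec x\prec y\prec o+k'$ with $y-x$ within $2C$ of $k'-k\in S$. This proves the claim.

So $K$ is a closed convex cone. It contains no line, since $S$ spans $\mathbb R^3$.

The convex hull of $S$ does not contain $0$. Otherwise $0$ would be a convex combination of elements of $S$ with rational coefficients, and clearing denominators would give $0\in S$. By the separation theorem, $K\ne\{0\}$.

The Perron–Frobenius theorem for cones (Brouwer's theorem on a compact base of $K$) now gives
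$$\ell\in K\setminus\{0\},\qquad \ell\circ A=\lambda\ell,\qquad\lambda>0 .$$
Steps 3–5 apply to any such $\ell$.

**Step 3. The eigenvalue exceeds one.** The points $y$ with $\varphi_{-1}x\prec y\prec\varphi_1x$ form a neighborhood of $x$. Since $g^{-n}$ contracts unstable arcs, (2) shows that for such $y$ the sequence
$$\ell(g^{-n}y)-\ell(g^{-n}x),\qquad n\ge0,$$
is bounded. By connectedness of $\mathbb R^3$, it is bounded for every pair $x,y$. For $y=x+k$ with $k\in\Lambda$ it equals $\lambda^{-n}\ell(k)$. Hence $\lambda\ge1$.

Suppose $\lambda=1$. We will find a wall. The eigenvalue is simple and rational, so we may rescale $\ell$ to have $\ell(\Lambda)=\mathbb Z$. Then $\Gamma=\Lambda\cap\ker\ell$ has rank two and $A\Gamma=\Gamma$.

Take $k\in S$ and $\varepsilon>0$ with $\varphi_\varepsilon o\prec o+k$. By Lemma 3, as $n\to\infty$ there are arbitrarily long chains between $g^no$ and $g^no+A^nk$. By (2), the values of $\ell$ on each chain lie in an interval of length $\ell(k)+2b$. The slab defined by such an interval contains a uniformly bounded number of points of $Z$ modulo $\Gamma$. Hence $z\prec z+\gamma$ for some $z$ and some $\gamma\in\Gamma$. The base point in Step 1 was arbitrary, so we now take $o=z$.

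Let $U=U^+_\Gamma(o)$. By (2), $\ell$ is bounded below on $U$. On the other hand, $\ell(S)$ is a semigroup of nonnegative integers that generates $\mathbb Z$, so it contains all large integers. If $\ell(x)$ is large, the vector $k$ in (1) can therefore be written as $s+\gamma'$ with $s\in S$ and $\gamma'\in\Gamma$. Then $o+\gamma'\prec o+k\prec x$, so $x\in U$.

Thus $\partial U$ is nonempty and $\ell$ is bounded on it. So $\partial U/\Gamma$ is compact, and Lemma 4 gives a wall. This contradiction proves $\lambda>1$.

**Step 4. A strictly increasing function.** Since $\ell\circ g-\lambda\ell$ is bounded, the limit
$$h=\lim_{n\to\infty}\lambda^{-n}\,\ell\circ g^n$$
is uniform. So $h$ is continuous, $h-\ell$ is bounded, and
$$h\circ g=\lambda h,\qquad h(x+k)=h(x)+\ell(k)\quad(k\in\mathbb Z^3).$$
Applying (2) to $g^nx\prec g^ny$ shows that $x\prec y$ implies $h(x)\le h(y)$.

Suppose that $x\prec y$ and $h(x)=h(y)$. Choose $\varepsilon>0$ with $\varphi_\varepsilon x\prec y$, and let $J$ be the unstable arc from $x$ to $\varphi_\varepsilon x$. Then $h$ is constant on $J$. It is therefore constant on each $g^nJ$ and on every chain of $g^nJ$.

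In the hyperbolic case, the invariant subgroup $\Lambda\cap\ker\ell$ is trivial. So distinct points with the same value of $h$ are incongruent modulo $\Lambda$. The chains of $g^nJ$ then have at most $|Z/\Lambda|$ points, which contradicts Lemma 3.

In the non-hyperbolic case, use the three eigenforms of $A$ as coordinates. The oscillation of $\ell$ on $g^nJ$ is bounded, because $h-\ell$ is bounded. The other two eigenvalues lie in $(0,1]$, so the oscillation of each other coordinate increases by at most a constant per iterate. Thus $\operatorname{diam}g^nJ=O(n)$, again contradicting Lemma 3.

We have proved that
$$x\prec y\ \Longrightarrow\ h(x)<h(y). \tag{3}$$

**Step 5. The foliation.** By (3), the level set $\{h=c\}$ is the boundary of the future set $\{h>c\}$. By Lemma 2 it is a $C^1$ surface tangent to $E$. In a small box with coordinates $(w,t)\in\mathbb R^2\times\mathbb R$ as in that lemma, $h$ is continuous and strictly increasing in $t$. So $(w,t)\mapsto(w,h(w,t))$ is a foliation chart for the level sets.

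The function $h\circ\varphi_1-h$ is positive, continuous and $\Lambda$-periodic. Hence there are constants with
$$0<c_1\le h\circ\varphi_1-h\le c_2 . \tag{4}$$
By (3) and (4), $h$ maps each unstable leaf homeomorphically onto $\mathbb R$. Each level set thus meets each unstable leaf exactly once. Projection along $\varphi$ retracts $\mathbb R^3$ continuously onto each level set, so the level sets are connected and are precisely the leaves.

Since $\lambda$ is a simple eigenvalue of $f_*^2$, we have $\ell\circ f_*=\mu\ell$ with $\mu=\pm\sqrt\lambda$. As $\ell\circ\tilde f-\mu\ell$ is bounded and $\tilde f$ commutes with $g$, the definition of $h$ gives $h\circ\tilde f=\mu h$. The level sets are therefore permuted by $\tilde f$ and by all of $\mathbb Z^3$. They descend to an $f$-invariant foliation of $\mathbb T^3$.

**Step 6. Uniqueness.** Let $\mathcal G$ be the lift of any $f$-invariant foliation tangent to $E$. Write $x\prec' y$ if $x$ is joined to $y$ by a concatenation of positive paths and paths in leaves of $\mathcal G$, with at least one positive path.

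This relation is transitive, contains $\prec$, and is invariant under $\Lambda$ and $g$. It is also irreflexive. Indeed, the leaves of $\mathcal G$ are properly embedded by Fact 1, and such a concatenation never leaves the upper side of a leaf once it has entered it.

Step 2 used only these properties, together with (1) and the fact that $S$ spans $\mathbb R^3$. Both persist when the relation is enlarged. We obtain an eigenform $\ell'$, with eigenvalue $\lambda'>0$, that satisfies (2) for $\prec'$. In particular $\ell'\in K$, so Steps 3–5 give a function $h'$, and this function is nondecreasing for $\prec'$.

If $x$ and $y$ lie in one leaf of $\mathcal G$, then $x\prec'\varphi_\varepsilon y$ for all $\varepsilon>0$. So $h'(x)\le h'(y)$, and by symmetry $h'(x)=h'(y)$. The leaves of $\mathcal G$ therefore partition each level set of $h'$ into open subsets. By connectedness, they are the level sets.

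Finally, let $J$ be an unstable arc from $x$ to $y$. By (4), the length of $g^nJ$ is comparable to
$$h(g^ny)-h(g^nx)=\lambda^n\bigl(h(y)-h(x)\bigr).$$
The same holds for $h'$ and $\lambda'$, so $\lambda'=\lambda$. This eigenvalue is simple, so $\ell'$ is a multiple of $\ell$. Hence $h'$ and $h$ have the same level sets. ∎

## 4. Walls and the two theorems

Given a wall $P$, write $\Gamma=\Gamma_P$ and choose $g_1=g^p-k$ with $g_1P=P$. Then $A^p\Gamma=\Gamma$. Both $g_1$ and $\Gamma$ preserve the direction of $X$, so they preserve each side of $P$.

**Lemma 6.** *The group $\Gamma$ has rank two.*

*Proof.* Suppose the rank is at most one. Then $P$ lies in the closed $r$-neighborhood $B$ of the span of $\Gamma$, for some $r$. The complement of $B$ is connected, so one side of $P$ lies in $B$. Since $A^p$ acts by $\pm1$ on that span,
$$|g_1x-g_1y|\le|x-y|+\text{const}\qquad(x,y\in B).$$
An unstable arc $J$ in that side then satisfies $\operatorname{diam}g_1^nJ=O(n)$. This contradicts Lemma 3, because $g_1^nJ$ is a translate of $g^{pn}J$.

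Suppose the rank is three. The closed upper side of $P$, modulo $\Gamma$, is a compact 3-manifold on which $X$ is nowhere zero and points inward along the boundary. Its Euler characteristic vanishes by Poincaré–Hopf, and hence so does that of its boundary $P/\Gamma$. This connected orientable surface is thus a torus. But $P$ is connected, so $\pi_1(P/\Gamma)\cong\mathbb Z^2$ surjects onto $\Gamma\cong\mathbb Z^3$, which is impossible. ∎

**Proof of Theorem A.** In the hyperbolic case no positive power of $A$ preserves a subgroup of rank two. By Lemma 6 there is no wall, so Proposition 5 applies. The hypotheses of Theorem A are $C^1$-open, because $E^u$ varies continuously with $f$. This proves assertions 1 and 2.

In assertion 3, the eigenvalue of modulus less than one is real, as is $\mu$. So all three eigenvalues are real. They are distinct because those of $A$ are simple. ∎

Potrie's corollary follows: coherence is open and closed among partially hyperbolic diffeomorphisms with hyperbolic linear part. For closedness, if coherent maps $f_n$ converge to $f$, the center-stable foliation of $f_n$ is transverse to the unstable bundle of $f$ for large $n$.

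**Proof of Theorem B.** Fact 2 gives our standing assumption. If there is no wall, Proposition 5 applies.

Otherwise let $P$ be a wall. The closed orientable surface $T=P/\Gamma$ carries the line field $E^s$, so it is a torus. Its image in $\mathbb T^3$ is periodic and tangent to $E^{cs}$. It is normally repelling, because $E^u$ is expanded and dominates $E^{cs}$. It remains only to show that this image is an embedded torus.

By Lemma 6, $N=\mathbb R^3/\Gamma$ is diffeomorphic to $\mathbb T^2\times\mathbb R$. The surjection $\pi_1T\to\Gamma$ is an isomorphism. So $P$ is a plane, the inclusion $T\subset N$ is a homotopy equivalence, and $T$ separates the two ends of $N$. Let $T'=T+j$, with $j\in\mathbb Z^3$, be a translate different from $T$. We show that $T\cap T'=\varnothing$.

*There is an essential loop between $T$ and $T'$.* Fix an end of $N$, and let $V$ and $V'$ be the open sides of $T$ and $T'$ containing it. After exchanging the two tori if necessary, $W=V'\setminus\overline V$ is nonempty. It is open and relatively compact.

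The group $\mathbb Z^3/\Gamma$ has rank one, so it has finitely many automorphisms. Some power of $g_1$ therefore preserves both tori and their sides, and hence preserves $W$. So $W$ contains arbitrarily long unstable arcs. Their chains, and the positive paths joining the chain points, stay in $W$, since a positive path cannot leave a side and return to it. As $W$ contains finitely many points of $Z/\Gamma$, it contains a closed positive path $c$. By Lemma 1, $[c]\ne0$ in $H_1(N)$.

*There is an essential loop in $T\setminus T'$.* Translate $c$ towards the chosen end to obtain a loop $c_0\subset V\cap V'$. Since $H_1(T')\to H_1(N)$ is injective, Mayer–Vietoris shows that $H_1(V')\to H_1(N)$ is injective. Thus $c$ and $c_0$ are homologous in $V'$. The surface $T\cap V'$ separates them in $V'$, so by Mayer–Vietoris again it carries a cycle homologous to $c$. Hence $T\setminus T'$ contains a loop that is not contractible in $T$.

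*The tori are disjoint.* By Peano's theorem and unique integrability of $E^s$, both tori are unions of stable leaves, and so is $T\cap T'$. The stable foliation of $T$ has no closed leaf. By Kneser's theorem [9], it is the suspension of a circle homeomorphism with irrational rotation number. Its lifted leaves are at finite Hausdorff distance from lines of irrational slope, so every leaf meets every noncontractible loop in $T$. The loop just found therefore forces $T\cap T'=\varnothing$.

The integer translates of $P$ are thus pairwise equal or disjoint. They form a locally finite family because $T$ is compact. So $P$ covers an embedded closed surface in $\mathbb T^3$. The fundamental group of this surface is the stabilizer of $P$ in $\mathbb Z^3$, which contains $\Gamma$ with index at most two and is therefore isomorphic to $\mathbb Z^2$. The surface is a torus. ∎

Applying Theorem B to $f$ and $f^{-1}$ gives the form stated in the introduction of [12]: a strongly partially hyperbolic diffeomorphism of $\mathbb T^3$ with no periodic normally attracting or repelling torus has invariant foliations tangent to both $E^s\oplus E^c$ and $E^c\oplus E^u$.
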